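# A short, self-contained proof that min-cost flow takes Õ(m^{3/2}) operations on small integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Karrenbauer and Mehlhorn showed that optimal primal and dual solutions of a min-cost flow problem can be computed in expected Õ(m^{3/2}) time, using only integers bounded by $2^{31}m^{10}U^2C^2$. We give a short proof that relies only on textbook algorithms. It needs no graph minors, perturbation theorem, crossover, maximum-flow algorithm or convergence theorem for Laplacian solvers. It also improves the bound to $2^{32}m^9U^2C^2$.

## 1. The result

Let $G=(V,E)$ be a digraph with $m$ arcs and no isolated nodes. In its incidence matrix $B$, the column of arc $(v,w)$ has $-1$ at $v$ and $+1$ at $w$. Given integer demands $b$, capacities $u\ge0$ and costs $c$, the problem is
$$\min\{c^Tf: Bf=b,\ 0\le f\le u\}.$$
A feasible flow $f$ and potentials $\pi$ form an *optimal primal–dual pair* if, for every arc $e=(v,w)$, the reduced cost $c_e+\pi_v-\pi_w$ is nonpositive when $f_e>0$ and nonnegative when $f_e<u_e$.

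Let $U\ge\max(\|u\|_\infty,\|b\|_1/2)$ and $C\ge\|c\|_\infty$ be positive integers, and put $\Lambda=\log(2mUC)$.

**Theorem.** *A randomized algorithm finds an integral optimal primal–dual pair, or correctly reports infeasibility, in expected time $O(m^{3/2}\Lambda^4\log^2(2m))$. It uses only integer arithmetic. Every number it computes has absolute value at most*
$$\min\{2^{31}m^{10}U^2C^2,\ 2^{32}m^9U^2C^2\}.$$

Integer arithmetic means addition, subtraction, multiplication, division with remainder and comparison. The bound includes all intermediate results, and no number is split across words. In [1], $U$ and $C$ are measured after dividing $(b,u)$ and $c$ by their greatest common divisors. To obtain that form, apply the theorem to the divided instance.

### Previous work

Daitch and Spielman [2] first achieved time Õ(m^{3/2}), with a logarithmic but non-explicit bound on the bit length. Becker and Karrenbauer [3] gave a simpler algorithm, but did not bound its numbers. The theorem with time Õ(m^{3/2}) and bound $2^{31}m^{10}U^2C^2$ is the main result of Becker, Karrenbauer and Mehlhorn [1]. I know of no other proof of it.

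Faster algorithms are known [4, 5]. The recent simplification [6] of the almost-linear algorithm still rests on a dynamic distance oracle. The recent combinatorial algorithm [7] takes time $|V|^{2+o(1)}$. The implementation [8] runs an interior point method on a grid, but finds the grid size experimentally. To my knowledge, none of these gives an explicit bound of the kind above.

### What is new

The contribution is the proof, which rests on two choices.

1. **Make the instance symmetric and feed in the demands bit by bit.** Every arc gets a reverse arc of equal cost. The starting point is then trivial, and all variables are bounded a priori.
2. **Move flows and potentials separately.** With the slacks $s$ fixed, the centrality error $\|xs-\mu\|^2$ is itself an electrical energy. Its resistances $s_a^2$ are already integers.

| Task | In [1] | Here |
|---|---|---|
| Start | Auxiliary arcs with individually tuned costs | Zero potentials and zero demand |
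| Avoid tiny variables | Deletion, contraction and a perturbation theorem | Two a priori bounds (Lemma 2) |
| Solve the linear system | Rounded resistances and sources, and the convergence theory of [9] | A direct drift argument (Lemma 3) |
| Recenter | Primal–dual Newton error analysis | One identity (Lemma 4) |
| Finish | Crossover and Goldberg–Rao maximum flow | Repeated halving (Lemma 5) |

The individual tools are known. Random cycle pushes are due to Kelner, Orecchia, Sidford and Zhu [9], and rounding them to integers is from [1]. Lemma 4 is an inexact form of the Newton step analysis of Roos and Vial [10]. Scaling of demands goes back to Edmonds and Karp [11], and flow rounding by halving to Cohen [12].

Like [1], we use a low-stretch spanning tree. That paper cites the construction. We include one in Section 7, so that the bound on the numbers is proved for this subroutine too.

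**Conventions.** Products, quotients and floors of vectors are coordinatewise. A scalar added to a vector is added to every coordinate, and $\|\cdot\|$ is the Euclidean norm.

We solve the connected components separately. A component with nonzero total demand is infeasible, and a component with one arc is solved by inspection. So assume that $G$ is connected, that $\sum_v b_v=0$ and that $m\ge2$. The second bound in the theorem then implies the first.

## 2. A symmetric instance

Put $M=mC$ and $c_e^\pm=\max(\pm c_e,0)$. We use a two-way version of the standard subdivision that removes capacities. Replace each arc $e=(v,w)$ by a new node $e$ and four uncapacitated arcs:
$$v\rightleftarrows e\ \text{ of cost } M+c_e^+,\qquad w\rightleftarrows e\ \text{ of cost } M+c_e^-.$$
The new graph has $N=4m$ arcs and no loops. Let $A$ be its incidence matrix and $\ell$ its cost vector, so $M\le\ell\le 3M/2$.

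For $f\in\mathbb R^E$, let $X(f)\ge0$ send net flow $f_e$ from $v$ to $e$ and net flow $u_e-f_e$ from $w$ to $e$, using at most one arc of each opposite pair. The net inflow of $X(f)$ is $u_e$ at node $e$. At a node $v\in V$ it is $(Bf)_v$ minus the total capacity entering $v$.

Solve $Bf^0=b$ on a spanning tree of $G$, ignoring the bounds. Then $f^0$ is integral and $|f_e^0|\le\|b\|_1/2\le U$. Put $z=X(f^0)$, so $\|z\|_1\le3mU$. Note that $AX(f)=Az$ exactly when $Bf=b$. We will solve the primal–dual pair
$$\min\{\ell^Tx: Ax=Az,\ x\ge0\},\qquad \max\{(Az)^Ty: A^Ty\le\ell\}.\tag{P}$$

**Lemma 1.** *From integral optimal solutions $x,y$ of (P), we obtain in linear time either an integral optimal pair for $G$ or the conclusion that $G$ is infeasible.*

*Proof.* Since $\ell>0$, the flow $x$ uses at most one arc of each opposite pair. Hence $x=X(f)$ for an integral $f$ that minimizes
$$\ell^TX(f)=\sum_e\Big[(M+c_e^+)|f_e|+(M+c_e^-)|u_e-f_e|\Big]$$
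subject to $Bf=b$. The term for $e$ has slope $c_e$ on $[0,u_e]$. Outside this interval it grows at rate at least $2M$.

Suppose that $f_e\notin[0,u_e]$ for some $e$, and that a feasible flow $f'$ exists. Decompose the circulation $f'-f$ into cycles that agree with it in sign, and move $f$ slightly along one through $e$. Per unit moved, the term for $e$ falls by at least $2M$, and each other term rises by at most $C$. This contradicts minimality. So if $f$ violates a bound, the instance is infeasible.

Otherwise, let $s=\ell-A^Ty\ge0$. For $e=(v,w)$ we have
$$c_e+y_v-y_w=s_{(v,e)}-s_{(w,e)}.$$
By complementary slackness, $s_{(v,e)}=0$ if $f_e>0$, and $s_{(w,e)}=0$ if $f_e<u_e$. So $f$ and $y|_V$ form an optimal pair. ∎

## 3. Centering on the integer lattice

Let $k=\lceil\sqrt{2m}\,\rceil$, so $2m\le k^2\le4m$. Define integers $\gamma,\sigma,\mu_0,\beta$ as follows, with $\gamma$ and $\beta$ powers of two:
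$$480m^2U\le\gamma<960m^2U,\qquad \sigma=3k\gamma M,\qquad \mu_0=60m\sigma,\qquad 5m\mu_0\le\beta\gamma<10m\mu_0 .$$
Costs will be scaled by $\gamma$, and demands eventually by $\beta$.

A *state* is a pair of integer vectors $(x,y)$ such that
$$x>0,\qquad s:=\gamma\ell-A^Ty>0,\qquad Ax=A\hat z\ \text{ for some } 0\le\hat z\le\beta z.$$
It is *$\delta$-close to $\mu$* if $\|xs-\mu\|\le\delta\mu$. Throughout, $\mu$ is an integer in $[\mu_0,2\mu_0]$.

**Lemma 2 (a priori bounds).** *A state that is $\frac12$-close to $\mu$ satisfies*
$$x^Ts<5m\mu,\qquad \|s\|\le\sigma,\qquad \|x\|\le\mu/10.$$

*Proof.* By Cauchy–Schwarz, $x^Ts\le N\mu+\sqrt N\mu/2<5m\mu$.

The slacks of an arc $a$ and its reverse are positive and sum to $2\gamma\ell_a\le3\gamma M$. There are $2m$ such pairs, so $\|s\|\le\sigma$.

Finally, $(\gamma\ell-s)^T(x-\hat z)=y^TA(x-\hat z)=0$ and $s^T\hat z\ge0$. Therefore
$$\gamma M\|x\|\le\gamma\ell^Tx\le x^Ts+\beta\gamma\,\ell^Tz\le 5m\mu+10m\mu\cdot\tfrac32M\cdot3mU\le48m^2UM\mu .$$
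Now use $\gamma\ge480m^2U$. ∎

A *centering* consists of a flow step followed by a potential step. Fix a root node $o$ once and for all.

**Lemma 3 (flow step).** *Let the state be $\frac12$-close to $\mu$. In expected time $O(m\Lambda^3\log^2m)$ we can add an integer circulation to $x$, keeping the state $\frac12$-close to $\mu$, and find an integer vector $p$ with $p_o=0$ such that*
$$\xi:=xs-\mu-(A^Tp)/s\quad\text{satisfies}\quad\|\xi\|\le\mu/15 .$$

*Proof.* The slacks stay fixed. Write
$$g=xs-\mu,\qquad h=sg,\qquad r=s^2 .$$
By Lemma 2, $\sum_a r_a\le\sigma^2$.

*The tree.* Let $T$ be a spanning tree, ignoring directions. For $a\notin T$, let $\chi_a$ be the unit circulation around its fundamental cycle, oriented along $a$. Let $R_a\le\sigma^2$ be the sum of $r$ over this cycle. Put
$$\tau_a=\lceil R_a/r_a\rceil,\qquad \tau=\sum_{a\notin T}\tau_a .$$
A low-stretch tree for the lengths $r$ has $\mathbb E\tau=O(m\Lambda^3)$, by Lemma 6. A minimum spanning tree has $\tau\le N^2$, because each non-tree arc is a longest arc of its cycle. Compute both trees and keep the one with smaller $\tau$. Then both bounds hold.

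*The test.* For the current $x$, define $p$ by $p_o=0$ and $(A^Tp)_a=h_a$ for $a\in T$. This vector is integral. Put $D_a=\chi_a^Th$ for $a\notin T$. Since $A\chi_a=0$, we have $D_a=h_a-(A^Tp)_a$. Thus $\xi_a=0$ on $T$ and $\xi_a=D_a/s_a$ off $T$. Call $x$ *good* if
$$\sum_{a\notin T}\big\lfloor |D_a|/s_a\big\rfloor^2\le(3m\sigma)^2,\tag{1}$$
and *bad* otherwise. If $x$ is good, then $\|\xi\|\le3m\sigma+\sqrt N\le4m\sigma\le\mu/15$, as required. If $x$ is bad, then $\|\xi\|>3m\sigma$.

*The procedure.* Repeat the following round.

1. With probability $1/N$, evaluate (1), and stop if $x$ is good.
2. Choose $a\notin T$ with probability $\tau_a/\tau$. Let $\alpha$ be an integer nearest to $D_a/R_a$, and *push*: set $x\leftarrow x-\alpha\chi_a$.

A push replaces $g$ by $g-\alpha s\chi_a$. It therefore lowers $\|g\|^2$ by
$$2\alpha D_a-\alpha^2R_a=\frac{D_a^2}{R_a}-R_a\Big(\alpha-\frac{D_a}{R_a}\Big)^2\ \ge\ \max\Big\{0,\ \frac{D_a^2}{R_a}-\frac{\sigma^2}4\Big\}.$$
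So $\|g\|\le\mu/2$ is preserved. As $s>0$, this also keeps $x>0$.

Suppose that $x$ is bad. Since $\tau_a\ge R_a/r_a$ and $\tau\le16m^2$, the expected decrease of $\|g\|^2$ is at least
$$\frac{\|\xi\|^2}{\tau}-\frac{\sigma^2}4\ \ge\ \frac{9m^2\sigma^2-4m^2\sigma^2}{\tau}=\frac{5m^2\sigma^2}\tau .$$
The total decrease is at most $\mu^2/4\le3600m^2\sigma^2$. Summing over rounds, the expected number of rounds that start with a bad $x$ is at most $720\tau$. Each round that starts with a good $x$ stops with probability $1/N$, so the expected number of such rounds is at most $N$.

With a standard data structure (Section 6), a push takes time $O(\log^2m)$ and evaluating (1) takes time $O(m)$. So each round takes expected time $O(\log^2m)$, whatever happened before it. Taking the expectation over $T$ finishes the proof. ∎

**Lemma 4 (potential step).** *After the flow step, the update $y\leftarrow y+\lfloor p/\mu\rfloor$ gives a state that is $0.45$-close to $\mu$.*

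*Proof.* Keep $g=xs-\mu$, so that $A^Tp=s(g-\xi)$. The new slack vector is
$$s'=s\Big(1-\frac{g-\xi}{\mu}\Big)+\eta .$$
Here each $\eta_a$ is a difference of two fractional parts, so $|\eta_a|<1$. Multiplying by $x$ and using $xs=\mu+g$ gives
$$xs'-\mu=-\frac{g^2}\mu+\Big(1+\frac g\mu\Big)\xi+x\eta .$$
We have $\|g^2\|\le\|g\|^2\le\mu^2/4$. With Lemmas 2 and 3, this yields
$$\|xs'-\mu\|\le\frac\mu4+\frac32\cdot\frac\mu{15}+\frac\mu{10}=0.45\mu .$$
In particular $xs'>0$, so $s'>0$. ∎

## 4. The algorithm

Write $\beta z=\sum_{j=0}^J2^jz^{(j)}$ in binary, where $z^{(j)}\in\{0,1\}^N$ and $J=O(\Lambda)$. Let $\nu=\mu_0/(60k)$, which is an integer.

> 1. Set $y=0$ and $x=\lfloor\mu_0/(\gamma\ell)\rfloor$.
> 2. For $j=J,J-1,\dots,0$:
>    - set $x\leftarrow2x+z^{(j)}$;
>    - for $\mu=2\mu_0,\ 2\mu_0-\nu,\ \dots,\ \mu_0$, perform one centering.
> 3. Round $(x/\beta,\,y/\gamma)$ by Lemma 5 below, and apply Lemma 1.

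We check that every centering starts from a state that is $\frac12$-close to its $\mu$. By Lemmas 3 and 4, it then ends $0.45$-close.

- **Start.** Opposite arcs get equal flow, so $Ax=0$ and we may take $\hat z=0$. Also $\|xs-\mu_0\|\le\|\gamma\ell\|\le\sigma$. So we have a state that is $0.45$-close to $\mu_0$.
- **Doubling.** The vector $\hat z$ becomes $\lfloor\beta z/2^j\rfloor$. The new $x$ satisfies $\|xs-2\mu_0\|\le0.9\mu_0+\sigma\le\mu_0$.
- **Passing from $\mu+\nu$ to $\mu$.** Here $\|xs-\mu\|\le0.45(\mu+\nu)+\sqrt N\nu\le0.45\mu+3k\nu\le\mu/2$.

After step 2 we have $Ax=\beta Az$ and, by Lemma 2, $x^Ts<5m\mu_0\le\beta\gamma$. So $x/\beta$ and $y/\gamma$ are feasible for (P), with duality gap $x^Ts/(\beta\gamma)<1$.

## 5. Rounding

**Lemma 5.** *Let $x,y$ be integral and let $\beta,\gamma$ be powers of two. Suppose that $x/\beta$ and $y/\gamma$ are feasible for (P), with duality gap less than 1. Then integral optimal solutions of (P) can be found in time $O(m\log(2\beta\gamma))$.*

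*Proof.* Suppose $\beta>1$. Then $Ax=\beta Az$ is even, so every node meets an even number of arcs with odd flow. These arcs split into undirected cycles, which give a circulation $\chi$ that is $\pm1$ on them and zero elsewhere. Both $x+\chi$ and $x-\chi$ are even and nonnegative, and one of them costs no more than $x$. Replace $x$ by half of that one, and halve $\beta$.

Suppose $\gamma>1$. Let $\kappa$ be the indicator vector of the nodes with odd potential. Since $\gamma\ell$ is even, $A^T\kappa$ is nonzero only on arcs whose slack is odd, hence at least 1. So both $y+\kappa$ and $y-\kappa$ are even and have nonnegative slacks. One of them has dual objective at least that of $y$. Replace $y$ by half of that one, and halve $\gamma$.

Each step takes linear time and does not increase the gap of $(x/\beta,y/\gamma)$. When $\beta=\gamma=1$, the gap is a nonnegative integer less than 1, so it is zero. ∎

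## 6. Running time and size of the numbers

**Implementing a push.** During a flow step we maintain $h$, and at the end we recover $x=(h/s+\mu)/s$. A push reads the signed sum of $h$ around a fundamental cycle and subtracts $\alpha r\chi_a$ from $h$.

Store the values $h_a$ of the tree arcs in an array, negated for arcs that point towards the root. Use depth-first order, visiting the largest subtree first. Every tree path is then a union of $O(\log m)$ array intervals, each traversed entirely towards or entirely away from the root. This is the heavy-path decomposition [13].

A segment tree with lazy propagation reads the sum over an interval, or adds a multiple of $r$ on an interval, in time $O(\log m)$. So a push, or the computation of one $R_a$, takes time $O(\log^2m)$. We sample $a$ by binary search in the prefix sums of the $\tau_a$. Reading out $h$, computing $p$ and evaluating (1) take time $O(m)$.

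**Time.** There are $(J+1)(60k+1)=O(\sqrt m\,\Lambda)$ centerings. Lemma 3 therefore gives the time bound of the theorem.

**Numbers.** We show that every number is bounded in absolute value by $Z=120m^2\sigma^2$. Since $\mu\le120m\sigma$ and $m\ge2$, we have $2\sigma\mu\le Z$.

- The parameters, the product $\beta\gamma$ and the entries of $\beta z$ are at most $10m\mu_0\le Z$.
- We have $s_a\le\sigma$ and $x_a\le x_as_a\le3\mu/2$. Since $y_o=0$ and $|(A^Ty)_a|=|\gamma\ell_a-s_a|\le\sigma$, we also have $|y_v|\le N\sigma$.
- Constructing and comparing the trees uses numbers at most $N\sigma^2$. For the low-stretch tree, apply Lemma 6 with $R=\sigma^2$.
- By Cauchy–Schwarz, $\|h\|_1\le\|s\|\|g\|\le\sigma\mu/2$. This bounds $|p_v|$ and $|D_a|$. Moreover, $|\alpha|R_a\le2|D_a|$.
- During a push, every array entry has its old or its new value, so every interval sum of $h$ is bounded by $\sigma\mu$. Each sum stored in the segment tree is a current or earlier interval sum. A pending multiplier, times the sum of $r$ over its interval, is the change in that interval's sum between two moments. It is therefore bounded by $2\sigma\mu$.
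- Abandon the evaluation of (1) as soon as a quotient exceeds $3m\sigma$ or the partial sum exceeds $(3m\sigma)^2$. Then no square or partial sum exceeds $18m^2\sigma^2$.
- In Lemma 5, entries change by at most 1 and are then halved. The choices depend only on the signs of $\ell^T\chi$ and $(Az)^T\kappa$, which are bounded by $6mM$ and $6mU$.

All other norms and objective values occur only in the analysis. Finally, $\sigma<2880\,k\,m^3UC$ and $k^2\le4m$, so
$$Z<480\cdot2880^2\,m^9U^2C^2<2^{32}m^9U^2C^2 .$$
Together with Lemma 6, this proves the theorem. ∎

## 7. Low-stretch trees in integer arithmetic

This section is a randomized version of the star decomposition of Elkin, Emek, Spielman and Teng [14]. It treats their cones as balls for reduced lengths, a viewpoint also used in [15]. The proof is short because we can afford logarithms of the lengths.

**Lemma 6.** *Let a connected loopless multigraph have $N$ edges with positive integer lengths $r_a$ of total at most $R$, where $R\ge64$. Put $\lambda=\lceil\log_2R\rceil+1$. In expected time $O(N\lambda^2)$, using integers at most $8R$, we can draw a spanning tree $T$ with*
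$$\mathbb E\sum_{a=vw}\frac{\operatorname{dist}_T(v,w)}{r_a}=O(N\lambda^3).$$

*Proof.* Put $\varepsilon=1/(8\lambda)$. A recursive call receives a connected induced subgraph $K$ with $N_K$ edges and a root $o_0$. If $K$ is a single node, it returns that node. Otherwise it computes the distances $d$ from $o_0$ in $K$, and a shortest-path tree, which defines parents. Let
$$\rho=\max_v d(v),\qquad \Delta=\lfloor\rho/(8\lambda^2)\rfloor .$$
We call $\rho$ the radius of the call. Write $\operatorname{vol}(S)$ for the sum of the $K$-degrees of the nodes in $S$. Traversing an edge $a$ from $v$ to $w$ has *reduced length* $r_a+d(v)-d(w)$, which lies in $[0,2r_a]$.

*Construction.* Choose an integer $\theta$ uniformly from $[\lfloor\rho/4\rfloor,\lfloor\rho/2\rfloor]$, and remove $V_0=\{v:d(v)\le\theta\}$. While nodes remain, do the following for $i=1,2,\dots$.

1. Let $o_i$ be a remaining node of least $d$. Let $S(t)$ be the set of nodes at reduced distance at most $t$ from $o_i$ in the remaining graph.
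2. Find the least $j\ge0$ with $\operatorname{vol}S((j+1)\Delta)\le2\operatorname{vol}S(j\Delta)$.
3. Choose an integer $t$ uniformly from $[j\Delta,(j+1)\Delta]$, and remove $V_i=S(t)$.

Recurse on each $K[V_i]$, $i\ge0$, with root $o_i$. Join the resulting trees by the edges from each $o_i$, $i\ge1$, to its parent.

This parent lies in $V_0$. Indeed, by the choice of $o_i$ it was removed earlier. The edge from it to $o_i$ has reduced length zero, so any earlier set $S(t)$ containing it would also have contained $o_i$. Hence the call returns a spanning tree of $K$.

*Depth.* Volumes lie between 1 and $2N\le2^\lambda$. So $j<\lambda$, and $t\le\lambda\Delta\le\varepsilon\rho$. Reduced lengths telescope along paths, so for $i\ge1$ and $v\in V_i$,
$$\operatorname{dist}_{K[V_i]}(o_i,v)\le d(v)-d(o_i)+\varepsilon\rho.\tag{2}$$
Since $d(o_i)\ge\theta+1>\rho/4$, the call on $V_i$ has radius at most $(1+\varepsilon)\rho-\theta-1\le7\rho/8$. Distances from $o_0$ in $K[V_0]$ equal $d$, so that call has radius at most $\theta\le\rho/2$. As $(7/8)^8<1/2$, the recursion has depth at most $8\lambda$.

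*Tree distances.* We claim that a call of recursion height at most $q$ returns a tree with
$$\operatorname{dist}_T(o_0,v)\le d(v)+\big((1+\varepsilon)^q-1\big)\rho .$$
This is trivial for $q=0$. For the induction step put $\omega=(1+\varepsilon)^{q-1}-1$. For $v\in V_0$, the tree distance exceeds $d(v)$ by at most $\omega\theta$. For $v\in V_i$ with $i\ge1$, follow the tree to the parent of $o_i$, then to $o_i$, and then to $v$. By (2), the excess over $d(v)$ is at most
$$\omega\theta+\varepsilon\rho+\omega\big((1+\varepsilon)\rho-\theta\big)=\big((1+\varepsilon)^q-1\big)\rho .$$
This proves the claim. Since $(1+\varepsilon)^{8\lambda}<3$, any two nodes of $K$ have tree distance at most $6\rho$.

*Stretch.* A removal *cuts* an edge of the remaining graph if it takes exactly one of its ends. There are at least $\rho/4$ choices of $\theta$, so $V_0$ cuts $a$ with probability at most $4r_a/\rho$.

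Now let $i\ge1$, and condition on the earlier removals. The set $V_i$ can cut only edges that touch $S((j+1)\Delta)$, and there are at most $2\operatorname{vol}S(j\Delta)$ of these. It cuts each with probability at most $2r_a/(\Delta+1)\le16\lambda^2r_a/\rho$. The sets $S(j\Delta)\subseteq V_i$ are disjoint for different $i$, so their volumes sum to at most $2N_K$. Therefore
$$\mathbb E\sum_{a\text{ cut in this call}}\frac1{r_a}\le\frac{(4+64\lambda^2)N_K}\rho .$$
Multiplying by $6\rho$ shows that these edges have expected total stretch $O(\lambda^2N_K)$. Every edge is cut in exactly one call, and calls at the same depth are edge-disjoint. The expected total stretch is thus $O(N\lambda^3)$.

*Cost.* To find $V_i$, run Dijkstra's algorithm only as far as $S((j+1)\Delta)$, whose volume is at most $2\operatorname{vol}V_i$. A uniform integer takes $O(\lambda)$ random bits in expectation. So each depth costs expected time $O(N\lambda)$. All distance labels, volumes and thresholds, as well as $8\lambda^2$, are at most $8R$. ∎
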